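\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{MnSymbol}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\ind}{\downfree}
\newcommand{\SCF}{\mathrm{SCF}_{p,\infty}}
\newcommand{\DCF}{\mathrm{DCF}_{p}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\title{On imaginaries, groups and fields in separably closed fields of infinite degree of imperfection}
\author{Claude}
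\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. {\small Let $K$ be a separably closed field of characteristic $p$ and infinite degree of imperfection, or a differentially closed field of characteristic $p$. We prove that every infinite field interpretable in $K$ is definably isomorphic to a finite extension of $K$. This settles the case left open by Messmer in 1994. We also prove that infinite definably simple interpretable groups are definably linear and that, in the pure field, all definable groups are algebraic. The method attaches to an imaginary a subfield of $K$ and a space of differentials, and builds a group homomorphism from each. Finally, we determine the imaginaries of both theories. They are the isomorphism classes of finite-dimensional vector spaces equipped with tensors and, in the differential case, one differential operator.}

\section{Introduction}

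When a field has a tame first-order theory, one expects the groups and fields that can be built inside it to come from algebraic geometry. The question has two forms. One may ask it of \emph{definable} objects, which live in powers of the field, or of \emph{interpretable} ones, which may involve quotients by definable equivalence relations. For algebraically closed fields the two forms agree and the answer is classical: the groups are algebraic, and the only infinite field is the ambient one (see Theorems 4.13 and 4.15 in \cite{Poi01}).

The only other infinite fields known to be stable are the separably closed ones. Their behaviour depends on whether the degree $[K:K^p]$ is finite.

\begin{theo}[see \cite{Mes94} and \cite{BD02}]\label{theo_finite}
Let $K$ be separably closed of characteristic $p$, with $[K:K^p]$ finite. Every group interpretable in $K$ is definably isomorphic to the group of $K$-points of an algebraic group. Every infinite field interpretable in $K$ is definably isomorphic to a finite extension of $K$.
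\end{theo}

\begin{theo}[see \cite{Mes94}]\label{theo_messmer}
An infinite field interpretable in an arbitrary separably closed field is separably closed.
\end{theo}

The proof of Theorem \ref{theo_finite} begins by naming a finite $p$-basis, after which imaginaries are eliminated \cite{Del88}. This is impossible in the theory $\SCF$ of separably closed fields of infinite degree of imperfection. It is also impossible in the theory $\DCF$ of differentially closed fields of characteristic $p$, whose models are such fields. Neither theory eliminates imaginaries \cite{Del88, MW95}. Two problems are thus left open: to identify the interpretable fields up to definable isomorphism, and to find explicit sorts that account for all imaginaries. We know of no previous solution to either problem, in either theory. For fields in $\SCF$, the best result we know is Theorem \ref{theo_messmer}.

Much of the recent work on such questions concerns valued or topological fields; see for instance \cite{HHP22, GHM26, Joh26}. Our starting point is the method of Wang \cite{Wan24}. Given an interpretable group, Wang extracts from the field coordinates of its generic elements a homomorphism to an algebraic group. Applied to the affine group of a field $F$, this homomorphism leads to an embedding of $F$ into a finite extension of the ambient field. The method requires the remaining coordinates to be \emph{blind} to the field, meaning that all definable finite correspondences from them to the field have finite image. That hypothesis fails here. In $\SCF$, the generic element of $K/K^p$ has no field coordinates at all, although $K/K^p$ contains definable copies of $K$.

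In this paper we keep Wang's two steps and replace blindness by a dichotomy. An imaginary has a \emph{real part}, the field of elements of $K$ definable from it. When the real part is trivial, the imaginary is still detected by the module of K\"ahler differentials of $K$. From now on, $K$ is a monster model of $\SCF$ or of $\DCF$.

Section 2 develops these two invariants and builds a homomorphism from each of them.

\begin{theo}[Theorems \ref{theo_real_hom} and \ref{theo_diff_hom}]
A non-trivial connected interpretable group has a non-trivial definable homomorphism either to an algebraic group or to a commutative interpretable group.
\end{theo}

In Section 3 we apply these tools. For groups, we obtain the following.

\begin{theo}[Theorems \ref{theo_definable_groups} and \ref{theo_simple}]
Every infinite definably simple interpretable group embeds definably into some $\GL_n(K)$. In $\SCF$, every definable group is definably isomorphic to $H(K)$ for an algebraic group $H$, and every infinite definably simple interpretable group is of this form with $H$ pseudo-simple.
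\end{theo}

The affine group then gives our main result.

\begin{theo}[Theorem \ref{theo_fields}]
In $\SCF$ and in $\DCF$, every infinite interpretable field is definably isomorphic to a finite extension of $K$.
\end{theo}

Section 4 solves the second problem. The answer resembles Pillay's description of the imaginaries in pairs of algebraically closed fields as orbits of algebraic groups \cite{Pil07}, though the proof is different and only needs general linear groups.

\begin{theo}[Theorem \ref{theo_EI}]
The theory $\SCF$ eliminates imaginaries after adding the sorts $V(K)/\GL_n(K)$, where $V$ ranges over the finite direct sums of tensor representations of $\GL_n$. The same holds for $\DCF$ when the tensors are accompanied by one first-order differential operator.
\end{theo}

\medskip

Throughout, $T$ denotes $\SCF$ or $\DCF$, and $D$ is the derivation of $K$. In $\SCF$ we put $D=0$. Parameters are always allowed, closures $\dcl$ and $\acl$ are computed in $K^{\eq}$, and a \emph{model} is a small elementary substructure of $K$. Algebraic groups are smooth. We use the theory of generic types in stable groups as in \cite[Chapter 5]{Poi01}. In particular, a connected group has a unique generic type, each of its elements is a product of two generics, and the additive group of an infinite stable field is connected.

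\section{Real parts, differentials and generic homomorphisms}

\subsection{Closed subfields}

\begin{defi}
A subfield $A\subseteq K$ is \emph{closed} if $D(A)\subseteq A$ and $K/A$ is separable, that is, $A$ and $K^p$ are linearly disjoint over $A^p$.
\end{defi}

For the following, see \cite{Del88} in the case of $\SCF$, and \cite{Woo73, Woo74, She73} in the case of $\DCF$. In $\DCF$, the closed subfields are the differentially perfect ones.

\begin{fact}\label{fact_basic}
\begin{enumerate}
\item The theory $T$ is complete and stable. The field $K$ is separably closed, and $[K:K^p]$ is infinite. In $\DCF$, the kernel of $D$ is $K^p$.
\item An isomorphism of differential fields between small closed subfields is elementary.
\item A small subfield $A$ is closed if and only if $A=\dcl(A)\cap K$.
\item In $\SCF$, every small separable extension of a model $M$ is isomorphic over $M$ to a closed subfield.
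\end{enumerate}
\end{fact}

For the rest of this section, we fix a model $M$. The extension $K/M$ is regular. Let $\Omega=\Omega_{K/M}$ be the module of differentials. The kernel of $d\colon K\to\Omega$ is $MK^p$, and $\Aut(K/M)$ acts semilinearly on $\Omega$. A family in $K$ is \emph{$p$-independent over $M$} if its differentials are linearly independent in $\Omega$.

For a field $A$ between $M$ and $K$, let $\Omega_A\subseteq\Omega$ be the $K$-span of $dA$. If $D(A)\subseteq A$, then $A$ is closed exactly when a relative $p$-basis of $A/M$ remains $p$-independent over $M$ in $K$. The differentials of this $p$-basis then form a basis of $\Omega_A$, fixed by $\Aut(K/A)$. If $N\supseteq M$ is a model, then $\Omega_{K/N}=\Omega/\Omega_N$.

\begin{lemma}\label{lemma_linear}
\begin{enumerate}
\item Let $C\subseteq K^{\eq}$ be small. A subspace of $K^n$ invariant under $\Aut(K/C)$ has a basis with coordinates in $\dcl(C)$.
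\item Let $A$ and $Y$ be fields linearly disjoint over $M$, and let $z$ be a finite tuple in $AY$. Among the fields $A_0$ between $M$ and $A$ with $z\in A_0Y$, there is a smallest one. It is finitely generated over $M$.
\item With $A$ and $Y$ as above, if $M\subseteq A_0\subseteq A$ and $M\subseteq Y_0\subseteq Y$, then $A_0Y\cap AY_0=A_0Y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first point, take the reduced echelon basis. For the second, let $(e_i)$ be an $M$-basis of $Y$, and consider the space of $A$-linear relations between the elements $e_i$ and $z_je_i$. The fields $A$ and $A_0Y$ are linearly disjoint over $A_0$. Hence this space is defined over $A_0$ if and only if $z\in A_0Y$. It has a smallest field of definition containing $M$, and this field lies in a finitely generated extension of $M$. For the third point, $A_0Y$ and $AY_0$ are linearly disjoint over $A_0Y_0$.
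\end{proof}

The next description of independence is known; see \cite{Sro86} and \cite{KLM25}. We give the proof of the form we need.

\begin{prop}\label{prop_indep}
Let $A,B\supseteq M$ be small closed fields. Then $A\ind_M B$ if and only if $A$ and $B$ are linearly disjoint over $M$ and $\Omega_A\cap\Omega_B=0$. In that case, the compositum $AB$ is closed.
\end{prop}

\begin{proof}
Assume $A\ind_M B$, so that $\tp(A/B)$ is an heir of $\tp(A/M)$. Linear disjointness follows. If $\Omega_A\cap\Omega_B\neq0$, there are finite tuples $\alpha\subseteq A$ and $\beta\subseteq B$, each $p$-independent over $M$, whose concatenation is not. So for some finite $\mu\subseteq M$, the tuple $\mu\beta$ is $p$-independent in $K$ and $\mu\beta\alpha$ is not. By the heir property, we may replace $\beta$ in this statement by a tuple from $M$. This contradicts the choice of $\alpha$.

Now assume the two algebraic conditions. The union of relative $p$-bases of $A$ and $B$ is a relative $p$-basis of $AB$, and it is $p$-independent over $M$ in $K$. So $AB$ is closed. Take $A'\equiv_M A$ with $A'\ind_M B$. By the first paragraph, $A'B$ is also closed, and it is isomorphic to $AB$ over $B$. By Fact \ref{fact_basic}(2), we have $A'\equiv_B A$.
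\end{proof}

\subsection{The two invariants of an imaginary}

\begin{defi}
Let $a$ be a small tuple in $K^{\eq}$. Its \emph{real part} is the closed field
\[R(a)=\dcl(Ma)\cap K.\]
A \emph{hull} of $a$ is a model $A\supseteq M$ with $a\in A^{\eq}$. We let $\Omega[a]$ be the intersection of the spaces $\Omega_A$, as $A$ ranges over the hulls of $a$.
\end{defi}

\begin{ex}
In $\SCF$, let $t$ be $p$-independent over $M$, and let $a$ be the coset $t+K^p$. If $u$ is $p$-independent over a model containing $M(t)$, then $t$ and $t+u^p$ generate closed fields over $M$ whose intersection is $M$. So $R(a)=M$. On the other hand, all representatives of $a$ have the same differential, so $0\neq dt\in\Omega[a]$.
\end{ex}

In \cite{Wan24}, blindness ensures that the field coordinates of a product are controlled by those of its factors. The following proposition plays that role here.

\begin{prop}\label{prop_product}
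If $a\ind_M b$, then $R(a,b)=R(a)R(b)$.
\end{prop}

\begin{proof}
Choose hulls $A$ of $a$ and $B$ of $b$ with $A\ind_M B$. Let $c=f(a,b)\in R(a,b)$, where $f$ is $M$-definable. Since $AB$ is closed, we have $c\in AB$. So there are $M$-linearly independent $e_1,\dots,e_m\in B$ and a non-zero $(u,v)\in A^{2m}$ with
\[c\sum_i u_ie_i=\sum_i v_ie_i.\]

Let $\mathfrak q(y,z)$ be the global nonforking extension of $\tp(b,e/M)$. Consider the set of $(u,v)\in K^{2m}$ such that the formula $f(a,y)\sum u_iz_i=\sum v_iz_i$ belongs to $\mathfrak q$. It is a non-zero subspace, invariant under $\Aut(K/Ma)$. So it contains a non-zero vector with coordinates in $R(a)$. The displayed relation holds for this vector, because $(b,e)$ realizes $\mathfrak q|_A$. By linear disjointness, $\sum u_ie_i\neq0$. Hence $c\in R(a)B$.

Symmetrically, $c\in AR(b)$. We conclude by Lemma \ref{lemma_linear}(3).
\end{proof}

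\begin{lemma}\label{lemma_omega}
Let $X,Y\supseteq M$ be small closed fields with $X\ind_{Ma}Y$.
\begin{enumerate}
\item We have $\Omega_X\cap\Omega_Y\subseteq\Omega[a]$.
\item If $R(a)=M$, then $X$ and $Y$ are linearly disjoint over $M$.
\end{enumerate}
Moreover, if $a\ind_M b$, then $\Omega[a]\cap\Omega[b]=0$.
\end{lemma}

\begin{proof}
Let $A$ be a hull of $a$. Suppose first that $A\ind_{Ma}XY$. Then $X\ind_A Y$. Apply Proposition \ref{prop_indep}, over the model $A$, to the closed fields generated by $XA$ and $YA$. It gives $\Omega_X\cap\Omega_Y\subseteq\Omega_A$.

For a general hull $A$, choose hulls $A_1,A_2$ such that $A_1$, $A_2$ and $XYA$ are independent over $Ma$. Three applications of the previous case give
\[\Omega_X\cap\Omega_Y\subseteq\Omega_{A_1}\cap\Omega_{A_2}\subseteq\Omega_A.\]
This proves the first point.

Now assume $R(a)=M$. An element of $\acl(Ma)\cap K$ is a root of a separable polynomial over $R(a)$, namely the one whose roots are its conjugates. So $\acl(Ma)\cap K=M$. Let $x$ be a finite tuple from $X$ that is linearly dependent over $Y$, and let $\mathfrak q$ be a global nonforking extension of $\tp(x/YMa)$. The linear relations implied by $\mathfrak q$ form a non-zero space, invariant over $\acl(Ma)$. By Lemma \ref{lemma_linear}(1), one of them has coefficients in $M$. This proves the second point.

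For the last statement, apply Proposition \ref{prop_indep} to independent hulls of $a$ and $b$.
\end{proof}

\subsection{Homomorphisms from generic data}

In this subsection, $G$ is a connected group, type-definable over $M$ in $K^{\eq}$. Generics are taken over $M$ unless we say otherwise. We first turn the real part of a generic into an algebraic group. For groups in the field sort, arguments of this kind appear in \cite{Pil97} and \cite{BD02}.

\begin{fact}[Weil, see \cite{Wei55}]\label{fact_weil}
Let $V$ be a geometrically integral variety over $M$. Let $m\colon V\times V\dashrightarrow V$ be a generically associative rational map over $M$, such that $(u,v)\mapsto(u,m(u,v))$ and $(u,v)\mapsto(v,m(u,v))$ are birational. Then $V$ is birational over $M$ to a connected algebraic group, by a map that carries $m$ to the group law.
\end{fact}

\begin{theo}\label{theo_real_hom}
Let $a\in G$ be generic, and let $z$ be a finite tuple in $R(a)$. There are a connected algebraic group $H$ over $M$ and an $M$-definable homomorphism $\phi\colon G\to H(K)$ such that $\phi(a)$ is Zariski generic in $H$ over $M$, and $z\in M(\phi(a))$.
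\end{theo}

\begin{proof}
Write $z=f(a)$, with $f$ an $M$-definable function. Enlarging $z$, we may assume that $f(a^{-1})$ is a permutation of $f(a)$.

Let $x,a,y$ be independent generics. By Proposition \ref{prop_product}, we have $f(xay)\in R(a)R(x,y)$. Let $L(a)$ be the smallest field between $M$ and $R(a)$ such that
\[f(xay)\in L(a)R(x,y).\]
It is finitely generated over $M$, and it does not depend on $(x,y)$. So there is an $M$-definable function $h$ with $L(a)=M(h(a))$ for all generic $a$.

\begin{claim}
For independent generics $a$ and $b$, we have $L(a^{-1})=L(a)$, $L(ab)\subseteq L(a)L(b)$ and $f(a)\in L(a)$.
\end{claim}

\begin{proof}
The tuple $f(xa^{-1}y)$ is a permutation of $f(y^{-1}ax^{-1})$, and $R(y^{-1},x^{-1})=R(x,y)$. This gives the first assertion.

Let $x,y$ be independent generics over $Mab$. Then $x,a,by$ are independent generics, so
\[f(xaby)\in L(a)R(x,by)\subseteq L(a)R(b)R(x,y).\]
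Lemma \ref{lemma_linear}(2), applied in $R(a,b)$, gives $L(ab)\subseteq L(a)R(b)$. Symmetrically, $L(ab)\subseteq R(a)L(b)$. The second assertion follows from Lemma \ref{lemma_linear}(3).

Finally, $x^{-1},xay,y^{-1}$ are independent generics. Hence
\[f(a)\in L(xay)R(x,y)\subseteq L(a)R(x,y).\]
Since also $f(a)\in R(a)$, we get $f(a)\in L(a)$.
\end{proof}

By the claim, $L(a)L(b)=L(a)L(ab)=L(b)L(ab)$. Let $V$ be the locus of $h(a)$ over $M$, which is geometrically integral. The rational map sending $(h(a),h(b))$ to $h(ab)$ satisfies the hypotheses of Fact \ref{fact_weil}. After changing the generators $h$, we may thus assume that $h(a)$ is a generic point of a connected algebraic group $H$, and that $h(ab)=h(a)h(b)$.

For $g\in G$, put $\phi(g)=h(gy)h(y)^{-1}$, where $y$ is generic over $Mg$. The value is unchanged when $y$ is multiplied on the right by an independent generic, so it does not depend on $y$. Then $\phi$ is a homomorphism extending $h$. It is definable, because the generic type is.
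\end{proof}

When $R(a)=M$, this theorem says nothing. In that case, the dependence between $a$, $b$ and $ab$ has to show up among differentials.

\begin{theo}\label{theo_diff_hom}
Assume that $G$ is non-trivial and that $R(a)=M$ for generic $a$. Then $G$ has a proper relatively definable normal subgroup with commutative quotient.
\end{theo}

\begin{proof}
Let $a,b$ be independent generics and $c=ab$. Choose hulls $A,B,C$ of $a,b,c$, each independent from the other two over $M$ and its own element. Since $a,b,c$ are pairwise independent over $M$, so are $A,B,C$. In particular, the compositum of any two of them is closed.

\begin{claim}
There is a non-zero $\beta\in\Omega[b]\cap(\Omega[a]+\Omega[ab])$ fixed by $\Aut(K/B)$.
\end{claim}

\begin{proof}
The element $c$ is definable over $C$ and over $AB$, but it is not in $M^{\eq}$. So $C$ and $AB$ are not independent over $M$. They are linearly disjoint over $M$, by Lemma \ref{lemma_omega}(2). Proposition \ref{prop_indep} thus gives a relation
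\[0\neq\gamma=\alpha+\beta,\qquad \alpha\in\Omega_A,\ \beta\in\Omega_B,\ \gamma\in\Omega_C.\]
We have $\alpha\in\Omega_A\cap\Omega_{BC}$, so $\alpha\in\Omega[a]$ by Lemma \ref{lemma_omega}(1). Likewise $\beta\in\Omega[b]$ and $\gamma\in\Omega[c]$. Also $\beta\neq0$, because $\Omega[a]\cap\Omega[c]=0$.

So the space in the claim is a non-zero subspace of $\Omega_B$. It is invariant under $\Aut(K/Ba)$. Use a basis of $\Omega_B$ fixed by $\Aut(K/B)$, and apply Lemma \ref{lemma_linear}(1) to a large enough finite set of coordinates. We get a non-zero vector whose coordinates lie in $R(B,a)$. By Proposition \ref{prop_product}, this field is $B\,R(a)=B$.
\end{proof}

Fix such a $\beta$. Every $y$ generic over $B$ is conjugate to $a$ over $B$. So we can write
\[\beta=\gamma(y)-\omega(y),\qquad \omega(y)\in\Omega[y],\quad\gamma(y)\in\Omega[yb].\]
The elements $y,b,yb$ are pairwise independent. By the last statement of Lemma \ref{lemma_omega}, the decomposition is unique and $\omega(y)\neq0$. By uniqueness, the map $\omega$ commutes with $\Aut(K/B)$.

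\begin{claim}
Let $x\in G$, and let $y$ be generic over $Bx$. Then $\omega(xy)-\omega(y)$ does not depend on $y$.
\end{claim}

\begin{proof}
Suppose first that $x$ is generic over $B$, and put
\[\delta=\omega(xy)-\omega(y)=\gamma(xy)-\gamma(y).\]
Since $y\ind_{Mx}yb$, there are hulls $X$ of $(x,y)$ and $Y$ of $(x,yb)$ with $X\ind_{Mx}Y$. The first expression for $\delta$ lies in $\Omega_X$, and the second lies in $\Omega_Y$. So $\delta\in\Omega[x]$.

Let $y'$ be another generic over $Bx$. Choose a hull $N\supseteq B$ of $x$ over which both $y$ and $y'$ are generic. Then $\delta\in\Omega_N$, and $\delta$ is fixed by $\Aut(K/Ny)$. In a basis of $\Omega_N$ fixed by $\Aut(K/N)$, its coordinates therefore lie in $R(N,y)=N$. So $\delta$ is fixed by $\Aut(K/N)$. As $y\equiv_N y'$, we get $\delta=\omega(xy')-\omega(y')$.

For arbitrary $x$, write $x=x_1x_2$ with $x_2$ generic over $Bxyy'$. Then $x_1$ and $x_2$ are generic over $B$, and each of $y,y'$ is generic over $Bx_1x_2$. Apply the previous case to $x_2$ and to $x_1$, and add the results.
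\end{proof}

Call this difference $\chi(x)$. Then $\chi\colon G\to(\Omega,+)$ is a homomorphism. If $y,y'$ are independent generics over $B$, then $\chi(y'y^{-1})=\omega(y')-\omega(y)$. This is non-zero, since $\Omega[y]\cap\Omega[y']=0$.

It remains to obtain a definable kernel. For a finite tuple $\mu\subseteq M$, let $\Omega^\mu$ be the quotient of $\Omega_{K/K^p}$ by the span of $d\mu$. Then $\Omega$ is the direct limit of the $\Omega^\mu$. In $\Omega_{K/K^p}$, the linear relations between the differentials of a finite tuple $w$ are spanned by the gradients at $w$ of the polynomials over $K^p$ that vanish at $w$ and have degree $<p$ in each variable. So, for tuples $u,v$ of a fixed length, the condition ``$\sum u_i\,dv_i=0$ in $\Omega^\mu$'' is definable.

Write $\omega(y)=\sum u_i\,dv_i$, and let $q=\tp(y,u,v/B)$. By compactness, there is a $\mu$ with the following two properties.
\begin{itemize}
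\item For $(y,u,v)\models q$, the class $\omega_\mu(y)$ of $\sum u_i\,dv_i$ in $\Omega^\mu$ depends only on $y$.
\item The element $\chi_\mu(x)=\omega_\mu(xy)-\omega_\mu(y)$ does not depend on the choice of $y$ generic over $Bx$.
\end{itemize}
Then $\chi_\mu$ is a homomorphism lifting $\chi$, so it is non-trivial. Its kernel is relatively definable, because the generic type is definable.
\end{proof}

\section{Groups and fields}

\subsection{Definable groups and simple groups}

\begin{theo}\label{theo_definable_groups}
In $\SCF$, every definable group $G\subseteq K^n$ is definably isomorphic to $H(K)$ for some algebraic group $H$ over $K$.
\end{theo}

\begin{proof}
Let $G$ be defined over a model $M$. For a connected algebraic group $H$ over $M$, let $\mathfrak s_H(t)$ say that $t$ is Zariski generic in $H$ over $M$ and that $M(t)$ is closed. By Fact \ref{fact_basic}, this is a complete type over $M$. It is invariant under translation by $H(M)$. So $H(K)$ is connected, with generic type $\mathfrak s_H$.

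Let $a$ be generic in $G^0$. Theorem \ref{theo_real_hom} gives $\phi_0\colon G^0\to H_0(K)$ with $a\in M(\phi_0(a))$. This homomorphism is injective: if $g$ is in the kernel and $a$ is generic over $Mg$, then $\phi_0(ga)=\phi_0(a)$, so $ga=a$. By compactness, $\phi_0$ extends to a definable embedding of a definable subgroup $G_1$ of finite index in $G$.

\begin{claim}
The group $G^0$ is definable, and $R(a)$ is finitely generated over $M$.
\end{claim}

\begin{proof}
By Fact \ref{fact_basic}(2), the type of $R(a)$ over $M$ is implied by its quantifier-free ring type, together with the $p$-independence over $M$ of a relative $p$-basis. So the formula $\phi_0(a)\in\phi_0(G_1)$ is implied by the quantifier-free ring type over $M$ of a finite tuple $z\supseteq\phi_0(a)$ from $R(a)$, together with the $p$-independence over $M$ of a subtuple $z_0$.

Take $\phi\colon G^0\to H(K)$ as in Theorem \ref{theo_real_hom} for $z$. Then $\phi_0(a)=\pi(\phi(a))$ for a rational map $\pi$. This map is generically multiplicative, so it is a homomorphism of algebraic groups $H\to H_0$, and $\pi\phi=\phi_0$.

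Let $t\models\mathfrak s_H$, so that $M(t)\cong M(\phi(a))$. The differentials of $z_0$ are independent in $\Omega_{K/M}$, hence in $\Omega_{M(\phi(a))/M}$. Since $M(t)$ is closed, the copy of $z_0$ in $M(t)$ is $p$-independent over $M$ in $K$. Therefore $\pi(t)\in\phi_0(G_1)$. Taking products of two generics, we get $\pi(H(K))\subseteq\phi_0(G_1)$.

So $\psi=\phi_0^{-1}\pi$ is a definable homomorphism $H(K)\to G_1$. Its image is connected, and it contains $G^0$ because $\psi\phi$ is the identity. Hence the image is $G^0$, and $\psi(t)$ is generic in $G^0$. It follows that $R(a)\cong R(\psi(t))\subseteq M(t)$ is finitely generated.
\end{proof}

We can now choose $\phi\colon G^0\to H(K)$ with $M(\phi(a))=R(a)$. It is injective, and $\phi(a)\models\mathfrak s_H$. So it is an isomorphism.

Since $G^0$ is definable, it has finite index in $G$, and there are coset representatives in $G(M)$. Conjugation by one of them sends $t\models\mathfrak s_H$ to a generic $t'$ with $M(t')=M(t)$. So it is given by an automorphism of the algebraic group $H$. Thus the group law of $G$ is algebraic on a finite union of copies of $H$.
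\end{proof}

We call a group \emph{definably simple} if it is non-commutative and has no proper non-trivial definable normal subgroup. A connected affine algebraic group over $K$ is \emph{pseudo-simple} if it is non-commutative and has no proper non-trivial smooth connected normal $K$-subgroup.

\begin{theo}\label{theo_simple}
Let $G$ be an infinite definably simple interpretable group. Then $G$ embeds definably into some $\GL_n(K)$. In $\SCF$, it is definably isomorphic to $H(K)$ for a pseudo-simple group $H$.
\end{theo}

\begin{proof}
Let $G$ be defined over a model $M$. It is connected. By Theorem \ref{theo_diff_hom}, its generic $a$ satisfies $R(a)\neq M$. Theorem \ref{theo_real_hom} then gives a non-trivial definable homomorphism $\phi\colon G\to H(K)$ with Zariski dense image, and $\phi$ is injective.

The preimage of the derived group of $H$ is definable, normal and non-trivial, so it is $G$. Thus $H$ equals its derived group, and so $H$ is affine.

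In $\SCF$, Theorem \ref{theo_definable_groups} now gives $G\cong H(K)$ for some $H$, which is connected and affine by the same argument. Smooth subgroups of $H$ have Zariski dense sets of $K$-points, because $K$ is separably closed. Hence $H$ is pseudo-simple.
\end{proof}

\subsection{Interpretable fields}

We now pass from groups to fields. The construction of a ring from the Zariski closure of the affine group is taken from \cite[Section 3]{Wan24}.

\begin{prop}\label{prop_embed}
Every infinite interpretable field $F$ has a definable field embedding into $K$.
\end{prop}

\begin{proof}
The group $\mathrm{PSL}_3(F)$ is interpretable and simple, and it contains the affine group $F_+\rtimes F^\times$. Theorem \ref{theo_simple} thus gives a definable embedding
\[\theta\colon F_+\rtimes F^\times\to\GL_n(K).\]
Let $\bar K$ be the algebraic closure of $K$. Let $U$ and $C$ be the Zariski closures of $\theta(F_+)$ and $\theta(F^\times)$ in $\GL_n(\bar K)$. Both groups are commutative, and $C$ acts on $U$ by conjugation. The group $U$ is connected, because $F_+$ is. We write it additively.

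Let $v\in U$ be the image of $1\in F_+$. The orbit $Cv$ is constructible. It contains the images of all non-zero elements of $F_+$, so it is dense in $U$. Hence $U=Cv-Cv$. The ring of endomorphisms of $U$ generated by $C$ is commutative, so evaluation at $v$ is a bijection from this ring onto $U$. This makes $U$ a commutative ring definable in $\bar K$, with product
\[(c_1v-c_2v)\cdot u=c_1u-c_2u.\]
For this structure, $\theta\colon F\to U$ is a ring homomorphism.

Principal ideals of $U$ are connected definable subgroups. By dimension, every ideal is a finite sum of principal ones, hence definable. Let $I$ be a maximal ideal. The field $U/I$ contains a copy of $F$, so it is infinite. By \cite[Theorem 4.15]{Poi01}, it is definably isomorphic to $\bar K$.

We obtain a field embedding $j\colon F\to\bar K$, which is the composite of $\theta$ with a function definable in $\bar K$. Such a function is given piecewise by $p^r$-th roots of rational functions over $\bar K$, and $\bar K/K$ is purely inseparable. So, for large $s$, the embedding $x\mapsto j(x)^{p^s}$ takes its values in $K$ and is definable.
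\end{proof}

It remains to find the definable subfields of $K$. The next lemma bounds them from below.

\begin{lemma}\label{lemma_power}
Every infinite definable subfield $F\subseteq K$ contains $K^{p^n}$ for some $n$.
\end{lemma}

\begin{proof}
Let $F$ be defined over a model $M$, and let $k=\bigcap_n K^{p^n}$. If $u\in k\setminus M$, then $u$ is transcendental over $M$. The field generated over $M$ by the elements $u^{1/p^n}$ is closed, and $D$ vanishes on these elements. So all elements of $k\setminus M$ have the same type over $M$.

On an infinite NIP field of characteristic $p$, the map $x\mapsto x^p-x$ is surjective \cite{KSW11}. This applies to $F$, and it shows that $F\cap\mathbb F_p^{\mathrm{alg}}$ is infinite. So the type-definable set $F\cap k$ is infinite, and it has a point outside $M$. Hence $F$ contains $k\setminus M$, and therefore $k$. We conclude by compactness.
\end{proof}

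\begin{prop}\label{prop_dichotomy}
Let $L$ be a finite extension of $K$, identified with $K^m$ by a basis. Let $F\subseteq L$ be an infinite definable subfield with $KF=L$. Then either $F=L$, or $F$ spans a finite-dimensional $K^p$-subspace of $L$.
\end{prop}

\begin{proof}
Let $D$ act on $L$ coordinatewise, and let $L^*$ be the $K$-dual of $L$. Put $J=\mathbb N$ in $\DCF$, and $J=\{0\}$ in $\SCF$. An \emph{operator} is a finite sum $\ell=\sum_{j\in J}\lambda_jD^j$ with $\lambda_j\in L^*$. It defines a $K^p$-linear map $L\to K$. Let $\mathcal I$ be the set of operators $\ell$ such that $\ell(F)$ spans a finite-dimensional $K^p$-space. It is a $K$-vector space, stable under precomposition with multiplication by elements of $F$.

\begin{claim}
If $\mathcal I=0$, then $F=L$.
\end{claim}

\begin{proof}
Let $M$ be a model over which everything is defined. Let $a=(a_1,\dots,a_m)$ be generic in $F_+$. Let $Z(a)$ be the space of linear relations in $\Omega_{K/M}$ between the differentials of the elements $D^ja_i$, for $j\in J$ and $i\leq m$.

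If $a'$ is an independent generic, then $\Omega_{R(a)}\cap\Omega_{R(a')}=0$. So $Z(a+a')=Z(a)\cap Z(a')$. These three spaces $Z(a)$, $Z(a')$, $Z(a+a')$ are conjugate over $M$. Comparing dimensions on each finite set of coordinates, we get $Z(a)=Z(a')$. Thus $Z(a)$ is the same for all generics, and it is invariant over $M$.

Suppose that $Z(a)\neq0$. By Lemma \ref{lemma_linear}(1), there is a non-zero operator $\ell$ over $M$ with $d\ell(a)=0$. So $\ell(a)$ lies in the $K^p$-span of a finite subset of $M$. The same holds for all generics, hence for all elements of $F$. Then $\ell\in\mathcal I$, a contradiction.

So the elements $D^ja_i$ are $p$-independent over $M$. They are therefore algebraically independent over $M$, and they generate a closed field. The same is true for $a+c$, for any $c\in L(M)$. By Fact \ref{fact_basic}(2), we have $a+c\equiv_M a$, so $c\in F$. Thus $F(M)=L(M)$, and $F=L$.
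\end{proof}

Now suppose that $\mathcal I$ contains a non-zero operator, of order $r$. The coefficients of $D^r$ in the elements of $\mathcal I$ of order at most $r$ form a non-zero $K$-subspace of $L^*$. By the Leibniz rule, this subspace is stable under $F$, hence under $KF=L$. As $L^*$ has dimension one over $L$, the subspace is all of $L^*$.

So there is a map
\[\mathcal L=D^r+A_{r-1}D^{r-1}+\dots+A_0\colon K^m\to K^m,\]
with matrices $A_j$ over $K$, all of whose coordinates are in $\mathcal I$. In $\SCF$, it is the identity. In $\DCF$, its kernel has dimension at most $rm$ over the field of constants $K^p$. In both cases $\mathcal L(F)$ spans a finite-dimensional $K^p$-space, and hence so does $F$.
\end{proof}

\begin{theo}\label{theo_fields}
In $\SCF$ and in $\DCF$, every infinite definable subfield of $K$ is a finite extension of $K^{p^n}$ for some $n\geq0$. Every infinite interpretable field is definably isomorphic to a finite extension of $K$.
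\end{theo}

\begin{proof}
Let $F\subseteq K$ be an infinite definable subfield. By Lemma \ref{lemma_power}, there is a least $n$ with $K^{p^n}\subseteq F$. We show by induction on $i\leq n$ that $K^{p^i}F$ is a finite extension of $K^{p^i}$. This is trivial for $i=0$.

Assume it holds for some $i<n$. Put $F'=F^{1/p^i}$ and $L=KF'$. Then $L/K$ is finite, and $F'$ is a definable subfield of $L$. We have $F'\neq L$, because $F$ does not contain $K^{p^i}$. By Proposition \ref{prop_dichotomy}, the field $F'$ spans a finite-dimensional $K^p$-space. Taking $p^i$-th powers gives the statement for $i+1$.

For $i=n$, we find that $F$ is finite over $K^{p^n}$. So $F$ is definably isomorphic to the finite extension $F^{1/p^n}$ of $K$. The statement on interpretable fields now follows from Proposition \ref{prop_embed}.
\end{proof}

\begin{rem}
Theorem \ref{theo_definable_groups} does not extend to interpretable groups, since the generic of $K/K^p$ has trivial real part. We do not classify arbitrary interpretable groups here.
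\end{rem}

\section{Imaginaries}

\subsection{Tensor sorts}

\begin{defi}
Let $\tau$ be a finite sequence of pairs of natural numbers. A \emph{$\tau$-space} is a finite-dimensional $K$-vector space $E$ equipped with:
\begin{itemize}
\item a tensor in $E^{\otimes r}\otimes(E^*)^{\otimes s}$ for each term $(r,s)$ of $\tau$;
\item a linear map $\iota\colon E\to E$ and an additive map $\partial\colon E\to E$, such that $\partial(cv)=c\,\partial(v)+D(c)\,\iota(v)$ for all $c\in K$ and $v\in E$.
\end{itemize}
In a basis, an $n$-dimensional $\tau$-space is given by a finite tuple of coordinates, and change of basis is a $\emptyset$-definable action of $\GL_n(K)$ on these tuples. The \emph{tensor sort} $S_{n,\tau}$ is the set of orbits. We write $[E]\in S_{n,\tau}$ for the isomorphism class of $E$.
\end{defi}

In $\SCF$, the maps $\iota$ and $\partial$ are just two more tensors, so $S_{n,\tau}$ is the orbit set of a linear representation of $\GL_n$. In both theories, an automorphism $\sigma$ of $K$ fixes $[E]$ if and only if there is a $\sigma$-semilinear bijection $E\to E$ preserving the structure.

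\begin{ex}
The coset $a(K^\times)^p$ is the class of a line with a tensor of type $(p,0)$. For $a\notin K^p$, the subfield $K^p(a)$ is coded by the class of the algebra $K[X]/(X^p-a)$.
\end{ex}

\begin{lemma}\label{lemma_finite}
Finite tuples of elements of tensor sorts, and finite subsets of a tensor sort, are coded in tensor sorts.
\end{lemma}

\begin{proof}
The tuple $([E_1],\dots,[E_r])$ is coded by $\bigoplus E_i$, equipped with the projections $\pi_i$, the tensors of all the $E_i$, and the direct sums of the maps $\iota$ and $\partial$.

For a finite subset $\{[E_1],\dots,[E_r]\}$ of $S_{n,\tau}$, use the space $K^r\oplus\bigoplus E_i$. Equip it with the projection onto $K^r$ and the multiplication of the algebra $K^r$, whose primitive idempotents we call $e_i$. Add the tensor $\sum e_i\otimes\pi_i$. For each term of $\tau$, add the tensor $\sum e_i\otimes t_i$, where $t_i$ is the corresponding tensor of $E_i$. Take the direct sums of the maps $\iota$ and $\partial$, extended by zero on $K^r$. A $\sigma$-semilinear automorphism of this structure amounts to a permutation of the $e_i$, together with matching $\sigma$-semilinear isomorphisms between the $E_i$. So one exists exactly when $\sigma$ preserves the finite set.
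\end{proof}

\subsection{Canonical bases}

\begin{prop}\label{prop_cb}
Let $\mathfrak p$ be a global type in finitely many field variables. There are elements $[E_m]$ of tensor sorts, for $m\in\mathbb N$, such that an automorphism of $K$ fixes $\mathfrak p$ if and only if it fixes every $[E_m]$.
\end{prop}

\begin{proof}
Let $K'\succ K$ be a larger monster model, and let $x\in (K')^n$ realize $\mathfrak p$. We shall build a closed field containing $K(x)$ out of finite-dimensional $K$-spaces, in a way that depends only on $\mathfrak p$.

Let $P=K\cdot(K')^p$, and let $(b_j)$ be a basis of $K$ over $K^p$. Since $K'/K$ is separable, every $y\in P$ can be written uniquely as $\sum b_jz_j^p$ with $z_j\in K'$. For a finite-dimensional $K$-subspace $W\subseteq K'$ containing $1$, we define three spaces.
\begin{itemize}
\item Let $W^+$ be the $K$-span of $DW$ and of all products of two elements of $W$. It is finite-dimensional, by the Leibniz rule.
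\item Let $\Lambda(W)$ be the $K$-span of the elements $z_j$ attached to all $y\in W\cap P$. It is the smallest $K$-subspace $U\subseteq K'$ such that $W\cap P$ lies in the $K$-span of $\{u^p : u\in U\}$. So it is finite-dimensional, and independent of $(b_j)$.
\item Let $N(W)\subseteq W\otimes_KK'$ be the $K'$-span of the kernel of the multiplication map $W\otimes_KP\to K'$. Through a basis of $W$, it is a subspace of a power of $K'$, definable over $K\cup W$.
\end{itemize}

Let $W_0$ be spanned by $1,x_1,\dots,x_n$. Given $W_i$, let $r$ be the dimension of $N(W_i)$. Let $v^i=(v^i_1,\dots,v^i_r)$ be generic over $K\cup W_i$ in the connected group $N(W_i)^r$. It is a basis of $N(W_i)$. Let $\Sigma_i$ be the smallest $K$-subspace of $K'$ such that all the $v^i_k$ lie in $W_i\otimes_K\Sigma_i$. Put
\[W_{i+1}=W_i^++\Lambda(W_i)+\Sigma_i.\]
The union $\mathcal A$ of the $W_i$ is a differential $K$-algebra. Let $A$ be its fraction field.

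\begin{claim}\label{claim_closed}
The field $A$ is closed in $K'$.
\end{claim}

\begin{proof}
If $y\in A\cap P$ has denominator $w\in\mathcal A$, then $yw^p\in W_i\cap P$ for some $i$. Since $\Lambda(W_i)\subseteq A$, we get $y\in KA^p$. Thus $A\cap P=KA^p$.

Fix a basis of $W_i$, and consider the reduced echelon basis of the kernel of $W_i\otimes_KP\to K'$. Its entries lie in $P$. It is also the reduced echelon basis of $N(W_i)$, which is spanned by vectors with coordinates in $\Sigma_i\subseteq A$. So its entries lie in $A\cap P$. As this holds for all $i$, the fields $A$ and $P$ are linearly disjoint over $KA^p$.

Moreover, $KA^p$ and $(K')^p$ are linearly disjoint over $A^p$, because $K'/K$ is separable. By transitivity, $A$ and $(K')^p$ are linearly disjoint over $A^p$.
\end{proof}

Let $E_m$ be the external direct sum $W_0\oplus\dots\oplus W_m$. Its tensors are the projections onto the summands, the vectors $1,x_1,\dots,x_n\in W_0$ and, for $i<m$, the multiplication $W_i\otimes W_i\to W_{i+1}$ and the elements $v^i_k\in W_i\otimes W_{i+1}$. For $i<m$, let $\iota$ and $\partial$ map $W_i$ to $W_{i+1}$ by the inclusion and by $D$. Let both vanish on $W_m$.

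Suppose that $\sigma\in\Aut(K)$ fixes $\mathfrak p$. Then it extends to an automorphism of $K'$ fixing $x$. Assume that an extension $\sigma'$ fixes $x,v^0,\dots,v^{i-1}$ and preserves $W_0,\dots,W_i$. It then preserves $N(W_i)$, so $\sigma'(v^i)$ is again generic in $N(W_i)^r$ over $K\cup W_i$. After composing $\sigma'$ with an automorphism that fixes $K\cup W_i$ pointwise, we may assume that it fixes $v^i$. It then preserves $W_{i+1}$. By induction, $\sigma$ fixes every $[E_m]$.

Conversely, suppose that $\sigma$ fixes every $[E_m]$. For each $m$, we get a $\sigma$-semilinear bijection $\sigma_m$ of $W_m$. It preserves each $W_i$, commutes with $D$ and with products on $W_{m-1}$, and fixes $1$, $x$ and the $v^i$ for $i<m$.

\begin{claim}
The restriction of $\sigma_m$ to $W_i$ is the same for all $m\geq i+p$.
\end{claim}

\begin{proof}
This is clear for $i=0$. Assume it for $i$, and let $m\geq i+1+p$. Then $\sigma_m$ is determined on $W_i^+$.

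Next, write $v^i_k=\sum_l w_l\otimes u_{kl}$, where $(w_l)$ is a basis of $W_i$. The $u_{kl}$ span $\Sigma_i$. We have
\[v^i_k=\sum_l\sigma_m(w_l)\otimes\sigma_m(u_{kl}),\]
and the $\sigma_m(w_l)$ form a basis of $W_i$ that does not depend on $m$. So the $\sigma_m(u_{kl})$ are determined.

Finally, let $y=\sum b_jz_j^p\in W_i\cap P$. We have $z_j\in W_{i+1}$, and $z_j^p$ is obtained from $z_j$ by multiplications inside $W_{i+p}$. Hence
\[\sigma_m(y)=\sum_j\sigma(b_j)\,\sigma_m(z_j)^p.\]
The $\sigma(b_j)$ form a basis of $K$ over $K^p$, so the $\sigma_m(z_j)$ are determined. Thus $\sigma_m$ is determined on $\Lambda(W_i)$, and so on $W_{i+1}$.
\end{proof}

The $\sigma_m$ therefore converge to an automorphism of the differential ring $\mathcal A$, which extends $\sigma$ and fixes $x$. It extends to $A$. By Claim \ref{claim_closed} and Fact \ref{fact_basic}(2), it is elementary. So $\sigma$ fixes $\mathfrak p$.
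\end{proof}

\begin{theo}\label{theo_EI}
In $\SCF$ and in $\DCF$, every imaginary is interdefinable with an element of a tensor sort.
\end{theo}

\begin{proof}
Let $e=f(x)$, where $f$ is $\emptyset$-definable and $x$ is a tuple in $K$. Let $\mathfrak p$ be a global nonforking extension of $\tp(x/e)$. Its canonical base lies in $\acl(e)$, and $e$ is definable over it. By Proposition \ref{prop_cb} and Lemma \ref{lemma_finite}, there is an element $c$ of a tensor sort with $c\in\acl(e)$ and $e\in\dcl(c)$. The finite set of conjugates of $c$ over $e$ is coded in a tensor sort, by Lemma \ref{lemma_finite} again. This code is interdefinable with $e$.
\end{proof}

\end{document}
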